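# Multiple Seifert fibrations: all compact 3-orbifolds, and flat orbifolds in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malech, Mecchia and Seppi completed the determination of all Seifert fibrations of closed orientable 3-orbifolds. We remove both hypotheses and solve the problem for all compact Seifert 3-orbifolds. We also show that the maximal number of inequivalent geometric Seifert fibrations of a closed flat $n$-orbifold, which is 3 for $n=3$, grows exponentially with $n$. For abelian point groups the growth rate is exactly $30^{2/9}$.

## 1. Introduction

Orbifolds are smooth, connected and effective. They may be bad, and mirrors are not part of the boundary.

A *Seifert fibration* of a compact 3-orbifold is a map $O\to B$ onto a 2-orbifold, locally of the form $(\tilde U\times\Phi)/G\to\tilde U/G$ with $G$ acting diagonally. The generic fibre $\Phi$ is the circle $\mathbb R/\mathbb Z$ or the mirrored interval $\mathbb R/D_\infty$. Two fibrations are *equivalent* if some diffeomorphism of the total spaces covers a diffeomorphism of the bases. Let $\nu(O)$ be the number of equivalence classes of fibrations of $O$.

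### Previous results

For manifolds the multiple fibration problem is classical [Or]. Fibred 3-orbifolds were classified up to equivalence in [BS]. The following is known about which inequivalent fibrations have the same total space.

* **Closed orientable orbifolds.** The problem is solved in [MMS, Theorems A–C], which builds on the generic uniqueness theorem [BMP, Theorem 2.15] and on the spherical case [MS]. In particular $\nu\le3$ or $\nu=\infty$. These papers use orientation-preserving equivalence; allowing all diffeomorphisms at most merges classes in pairs.
* **Closed flat 3-orbifolds.** The fibrations by parallel lines are listed in [CDHT], including the non-orientable ones. Each orbifold has at most three.
* **Geometry $S^2\times\mathbb R$.** The space groups are listed up to similarity in [F]. Similarity and diffeomorphism are compared for manifolds in [FM].
* **Higher dimensions.** In each dimension there are finitely many geometric fibrations of closed flat orbifolds up to affine equivalence [RT2].

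I know of no earlier solution for non-orientable $S^2\times\mathbb R$ orbifolds or non-orientable bad orbifolds. I also know of no complete list for orbifolds with boundary, and no determination of the growth in higher dimensions.

### The models

Every compact 2-orbifold $F$ with $\chi(F)>0$ has the form $\Sigma/G$ [T]. Here $\Sigma$ is the round sphere, the round disc, or a rotationally symmetric spindle $S^2(p,q)$ with $p<q$ coprime. Its isometry group is $O(3)$, $O(2)$ or $O(2)$ respectively. The finite subgroup $G$ is unique up to conjugacy, and we fix one for each $F$.

Put $K=N(G)/G$, where $N(G)$ is the normalizer in $\operatorname{Isom}\Sigma$. This group acts on $F$. Let $K_0$ be its identity component. The normalizers of the finite subgroups of $O(3)$ and $O(2)$ give the following table.

| $F$ | $K$ |
|---|---|
| $S^2$ | $O(3)$ |
| $\mathbb RP^2$ | $SO(3)$ |
| $S^2(n,n)$, $n\ge2$ | $O(2)\times\mathbb Z_2$ |
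| $S^2(c,d)$; $\mathbb RP^2(n)$, $n\ge2$; $D^2(n;)$; $\mathrm{Cone}(n)$ | $O(2)$ |
| $S^2(p,q,r)$ | $\mathrm{Sym}\times\mathbb Z_2$ |
| $D^2(;p,q,r)$ | $\mathrm{Sym}$ |
| $D^2(;n,n)$, $n\ge2$ | $\mathbb Z_2\times\mathbb Z_2$ |
| $D^2(;c,d)$; $D^2(2;n)$, $n\ge2$; $D^2(3;2)$; $\mathrm{Wedge}(n)$ | $\mathbb Z_2$ |

The notation is as follows.

* We have $1\le c<d$, and $n\ge1$ unless stated otherwise. A label 1 is omitted.
* The triple $(p,q,r)$ is spherical with entries at least 2, and $\mathrm{Sym}$ is its group of label-preserving permutations.
* $D^2(\cdot\,;\cdot)$ is a mirror-bounded disc, with cone points listed before the semicolon and corners after it.
* $\mathrm{Cone}(n)$ and $\mathrm{Wedge}(n)$ are the quotients of the disc by the cyclic group of order $n$ and the dihedral group of order $2n$. They have true boundary.

Let $\varphi\in K$ have finite order. Let $a,b\in K$ satisfy $a^2=b^2=1$, with $ab$ of finite order. Define
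$$M(F;\varphi)=(F\times\mathbb R)/\langle(\varphi,\ t\mapsto t+1)\rangle,$$
$$M(F;a,b)=(F\times\mathbb R)/\langle(a,\ t\mapsto -t),\ (b,\ t\mapsto1-t)\rangle .$$
The vertical lines induce Seifert fibrations of these *models*, over $F/\langle\varphi\rangle$ and $F/\langle a,b\rangle$ respectively.

Call $F$ *rotational* if it lies in one of the five families
$$S^2(n,n),\quad S^2(c,d),\quad D^2(n;),\quad \mathbb RP^2(n),\quad \mathrm{Cone}(n)\qquad(n\ge1).$$
These are exactly the $F$ with $K$ infinite. For them, let $R_\theta$, $\theta\in\mathbb R/\mathbb Z$, parametrize the circle subgroup of $K$ given by rotations about the polar axis. Let $m\in K$ be induced by a reflection in a plane containing that axis. For $F=S^2(n,n)$, let $\sigma$ be the equatorial reflection and put $h=\sigma m$.

### New results

By convention, the Euler number is zero when $O$ is non-orientable or has boundary. Theorem 1 therefore covers every compact case outside [MMS].

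**Theorem 1.** *Let $O\to B$ be a Seifert fibration of a compact 3-orbifold with Euler number zero. The sign of $\chi(B)$ depends only on $O$.*

**(a)** *If $\chi(B)>0$, then $\nu(O)=1$, except for the thirteen families below. For these, the last column lists each fibration exactly once as $\theta$ runs through $\mathbb Q\cap[0,\frac12]$.*

| $F$ | $O$ | fibrations of $O$ |
|---|---|---|
| rotational | $M(F;1)$ | $M(F;R_\theta)$ |
| rotational | $M(F;m,m)$ | $M(F;m,R_\theta m)$ |
| $S^2(n,n)$, $n\ge1$ | $M(F;\sigma)$ | $M(F;R_\theta\sigma)$ |
| $S^2(n,n)$, $n\ge1$ | $M(F;m,h)$ | $M(F;m,R_\theta h)$ |
| $S^2(n,n)$, $n\ge1$ | $M(F;h,h)$ | $M(F;h,R_\theta h)$ |

**(b)** *If $\chi(B)=0$ and $\partial O\ne\emptyset$, then $O=([-1,1]\times\mathbb R^2)/\Gamma$. For some wallpaper group $W$, the group $\Gamma$ is either the graph of a character $\varepsilon:W\to\{\pm1\}$, or $\{\pm1\}\times W$; in the latter case put $\varepsilon=1$. We have $\nu(O)=2$ in the cases below, and $\nu(O)=1$ otherwise.*

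| $W$ | condition on $\varepsilon$ |
|---|---|
| $pm,\ pg,\ cm,\ pmg$ | none |
| $p1,\ p2$ | it is non-trivial on translations |
| $pmm$ | the two pairs of opposite sides of the fundamental rectangle carry different unordered pairs of signs |
| $cmm$ | it differs on horizontal and vertical reflections |
| $pgg$ | it differs on horizontal and vertical glide reflections |

**(c)** *If $\chi(B)=0$ and $O$ is closed, then every fibration of $O$ is equivalent to one listed in [CDHT]. Hence $\nu(O)\le3$.*

**(d)** *If $\chi(B)<0$, then $\nu(O)=1$.*

The new content is in (a) and (b). Parts (c) and (d) follow by standard methods and are included to make the solution complete. The four closed orientable families in (a) are those of [MMS, Theorems B and C]. Part (a) rests on the following classification.

**Theorem 2.** *Every fibration with Euler number zero and $\chi(B)>0$ is equivalent to that of a model. Diffeomorphic models have the same $F$ and are of the same kind. For fixed $F$:*

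1. *Two models have equivalent fibrations if and only if $\varphi'$ is conjugate in $K$ to $\varphi^{\pm1}$, respectively $(a',b')$ is simultaneously conjugate in $K$ to $(a,b)$ or $(b,a)$.*
2. *$M(F;\varphi)\cong M(F;\varphi')$ if and only if $[\varphi']$ is conjugate to $[\varphi]^{\pm1}$ in $K/K_0$.*
3. *$M(F;a,b)\cong M(F;a',b')$ if and only if, after a simultaneous conjugation and possibly a swap of $(a,b)$, the element $a'$ is $K_0$-conjugate to $a$ and $b'$ is $K_0$-conjugate to $b$.*

**Corollary 3.** *Every compact Seifert 3-orbifold has $\nu\in\{1,2,3,\infty\}$. The non-orientable ones with $\nu=\infty$ form seven families, all closed and modelled on $S^2\times\mathbb R$. Every non-orientable bad Seifert 3-orbifold has a unique fibration.*

By contrast, every closed orientable bad Seifert 3-orbifold has infinitely many fibrations [MMS, Theorem C].

Now let $\Gamma$ be an $n$-dimensional crystallographic group. A *geometric Seifert fibration* of $\mathbb R^n/\Gamma$ is given by the parallel lines in a $\Gamma$-invariant direction that is *rational*, meaning spanned by a translation in $\Gamma$. Affine equivalence classes correspond to $\operatorname{Aut}\Gamma$-orbits of such directions [RT1, Theorem 10].

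Let $\nu(\Gamma)$ be the number of these orbits. Let $N(n)$ be its maximum over all $\Gamma$ of dimension $n$, and $N_{\rm ab}(n)$ its maximum over those with abelian point group. All orbifolds in the table of [MMS, Theorem A] have abelian point group, and $N(3)=N_{\rm ab}(3)=3$.

**Theorem 4.** *Put $\lambda=30^{2/9}=2.129\ldots$. Then*
$$N_{\rm ab}(n)=\lambda^{n+o(n)},\qquad \lambda^{n-o(n)}\le N(n)\le6^{n+o(n)}.$$
*For every large $n$, some closed orientable flat $n$-manifold with abelian holonomy has at least $\lambda^n\exp(-O(\log^2n))$ inequivalent geometric Seifert fibrations.*

I do not determine the exact growth rate for arbitrary point groups.

## 2. Product structures

The following lemma extends the product description of [MMS, §4].

**Lemma 5.** *Let $O\to B$ have Euler number zero, and put $\Gamma=\pi_1O$. The universal cover of $O$ is $\tilde B\times\mathbb R$, with the fibres covered by the vertical lines. The group $\Gamma$ acts by pairs $(\rho(\gamma),\tau(\gamma))$, where $\rho:\Gamma\to\pi_1B$ is onto and $\tau(\gamma)\in\operatorname{Isom}\mathbb R$. The fibre group $C=\ker\rho$ is $\mathbb Z$ or $D_\infty$, and $\mathbb R/C=\Phi$.*

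*Proof.* Choose a Riemannian metric on $O$. In each chart $\tilde U\times\Phi$, rescale its restriction to each fibre to have length 1. The isometries from a fixed copy of $\Phi$ to these fibres form a principal $\operatorname{Isom}\Phi$-orbibundle over $B$, and $O$ is the associated $\Phi$-bundle. We claim that it has a flat connection.

If $\Phi$ is the mirrored interval, the structure group is finite and the claim is clear.

If $\Phi=S^1$, the structure group is $O(2)$. The curvature of a connection is then a 2-form with values in the flat line bundle $\omega$ of fibre orientations. Adding a 1-form $\alpha$ to the connection adds $d\alpha$ to the curvature. So the only obstruction lies in
$$H^2(B;\omega)\cong H^0(B,\partial B;\ \omega\otimes\mathrm{or}_B)^*,$$
where we use Poincaré duality for orbifolds with real coefficients. This group vanishes unless $\partial B=\emptyset$ and $\omega\cong\mathrm{or}_B$, that is, unless $O$ is closed and orientable. In that case the obstruction is the Euler number, by Chern–Weil theory. This proves the claim.

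Holonomy now gives $O=(\tilde B\times\Phi)/\pi_1B$, with a diagonal action that is isometric on $\Phi$. Lifting from $\Phi$ to $\mathbb R$ proves the lemma. ∎

By the geometrization of 2-orbifolds [T], we may take $\pi_1B$ to act isometrically on $\tilde B$. There are four cases.

| base | $\tilde B$ | $\pi_1O$ |
|---|---|---|
| $\chi>0$ | $\Sigma$ | virtually $\mathbb Z$ |
| $\chi=0$, with boundary | $[-1,1]\times\mathbb R$ | virtually $\mathbb Z^2$ |
| $\chi=0$, closed | $\mathbb R^2$ | virtually $\mathbb Z^3$ |
| $\chi<0$ | $\mathbb H^2$, or a convex subset with geodesic boundary | contains a free group of rank 2 |

For closed orientable $O$, the vanishing of the Euler number does not depend on the fibration ([D]; see [MMS, §3]). Hence all fibrations of our $O$ satisfy Lemma 5 and fall in the same row. This proves the first assertion of Theorem 1.

## 3. Positive Euler characteristic

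The idea is to pass to a characteristic cover $F\times\mathbb R$ and read off the monodromy from its strata. The description by mapping tori and pairs of involutions parallels that of flat co-Seifert fibrations in [RT3].

**Lemma 6.** *Two homomorphisms into $\operatorname{Isom}\Sigma$ with finite image that are conjugate by a diffeomorphism of $\Sigma$ are conjugate in $\operatorname{Isom}\Sigma$.*

*Proof.* Orthogonal representations of a finite group with equal characters are orthogonally conjugate. It therefore suffices to show that the trace of a finite-order element $g$ of $O(3)$ or $O(2)$ is determined by its topological conjugacy class on $|\Sigma|$.

If $g^2=1$, the fixed set shows whether $g$ is the identity, a half-turn, a reflection or the antipodal map. Otherwise $g$ is a rotation or a rotary reflection through an angle $\pm2\pi\theta$. Orientation distinguishes these two types. Finally, $\pm\theta$ is the rotation number of $g$ on the annulus $|\Sigma|\setminus\operatorname{Fix}(g^2)$. ∎

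**Lemma 7.** *If $F\times\mathbb R\cong F'\times\mathbb R$, then $F=F'$. Moreover, there is a homomorphism*
$$\mu:\operatorname{Diff}(F\times\mathbb R)\to K/K_0$$
*such that $\mu(k\times s)=[k]$ for all $k\in K$ and $s\in\operatorname{Isom}\mathbb R$.*

*Proof.* The orbifold $F\times\mathbb R$ determines the homotopy type of $|F|$, the orders of the cone points and corners, and the presence of mirrors and of boundary. These data distinguish the entries in the table of Section 1.

We define a finite group $S(F)$ and a homomorphism $\operatorname{Diff}(F\times\mathbb R)\to S(F)$ in three cases.

* **$|F|=S^2$.** Let $S(F)$ be the product of $\{\pm1\}$ with the group of label-preserving permutations of the cone points. Record the action on $H_2(|F|\times\mathbb R)=\mathbb Z$ and the permutation of the singular lines.
* **$|F|=\mathbb RP^2$.** If there is no cone point, let $S(F)=1$. Otherwise let $S(F)=\{\pm1\}$, and record the action on the two orientations of the normal bundle of the singular line.
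* **$|F|$ is a disc.** Regard the circle $\partial|F|$ as a polygon, possibly without vertices. Label its edges "mirror" or "boundary", and its corners by their orders. Let $S(F)$ be the group of isotopy classes of label-preserving homeomorphisms of this polygon. A diffeomorphism of $F\times\mathbb R$ preserves the annulus $\partial|F|\times\mathbb R$ and permutes its labelled vertical lines and strips. It preserves or reverses their cyclic order according to its sign on the first homology of the annulus. This permutation and sign define an element of $S(F)$.

In every case the induced map $K/K_0\to S(F)$ is an isomorphism, as we now check.

For $\mathbb RP^2$ both groups are trivial. For $S^2(n,n)$ with $n\ge2$, both are $\mathbb Z_2^2$, generated by $m$ and $\sigma$. For the other rotational $F$, both have order 2 and are generated by $m$.

The orbifold $S^2(p,q,r)$ is a doubled triangle, and both groups consist of the symmetries of the triangle together with the exchange of the two sheets. For $D^2(;p,q,r)$ and $D^2(;n,n)$, both are the symmetry group of the triangle or the lune. In the last row of the table, both have order 2 and the generator reverses $\partial|F|$.

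Composing with the inverse of this isomorphism gives $\mu$. ∎

If $\dim K=1$, each component of $K$ either centralizes or inverts the circle $K_0$. An inverting component is a single $K_0$-conjugacy class, because for $g$ in it
$$R_\theta\, g\,R_{-\theta}=R_{2\theta}\,g. \tag{1}$$

**Lemma 8.** *Let $a,a'\in K$ have order at most 2, lie in the same component, and have homeomorphic fixed sets in $|F|$. Then they are $K_0$-conjugate.*

*Proof.* This is trivial for finite $K$. For an inverting component it follows from (1). Every remaining component contains exactly two $K_0$-classes of elements of order at most 2. They are represented either by the identity and a half-turn, or by the equatorial reflection and the antipodal map of $|F|=S^2$. In the first pair, only the identity has a 2-dimensional fixed set. In the second pair, only the reflection has a fixed point. ∎

### Proof of Theorem 2

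*Every fibration is a model.* Apply Lemma 5 with $\tilde B=\Sigma$. The group $C$ has finite index in $\Gamma$. Hence $\Delta=\tau(\Gamma)$ is discrete and isomorphic to $\mathbb Z$ or $D_\infty$, and $G=\ker\tau$ is a finite subgroup of $\operatorname{Isom}\Sigma$.

Put $F=\Sigma/G$. As $\rho(\Gamma)$ normalizes $G$, we obtain a homomorphism $\Delta\to K$ with finite image, and $O=(F\times\mathbb R)/\Delta$. After an affine change of $t$, this is a model.

The group $\Delta$ has no non-trivial finite normal subgroup, so $G$ is the maximal finite normal subgroup of $\Gamma$. Therefore any diffeomorphism between models lifts to a diffeomorphism
$$H:F\times\mathbb R\to F'\times\mathbb R,\qquad H\Delta H^{-1}=\Delta'.$$
So the models are of the same kind, and $F=F'$ by Lemma 7.

In the cyclic case, $H$ conjugates the generator of $\Delta$ to that of $\Delta'$ or to its inverse. In $D_\infty$, every generating pair of involutions is conjugate to the standard pair or to its swap. The coordinate changes $t\mapsto-t$ and $t\mapsto\frac12-t$ preserve fibres, and they realize the inversion and the swap. Using them, and composing $H$ with an element of $\Delta'$, we may assume that $H$ conjugates standard generators to the corresponding standard generators.

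*Part 1.* A conjugation by $k\in K$ is realized by the fibre-preserving map $k\times\mathrm{id}$.

Conversely, an equivalence of fibrations induces an isomorphism $\iota:\Gamma\to\Gamma'$ and a diffeomorphism of $\Sigma$ conjugating $\rho$ to $\rho'\iota$. By Lemma 6, some $u\in\operatorname{Isom}\Sigma$ also conjugates $\rho$ to $\rho'\iota$. Since $\iota$ preserves the maximal finite normal subgroups, $u\in N(G)$. Its class in $K$ conjugates $\varphi$ to $\varphi'$, or $(a,b)$ to $(a',b')$.

*Necessity in parts 2 and 3.* Choose $k\in K$ with $[k]=\mu(H)$. In the cyclic case, applying $\mu$ gives $[\varphi']=[k\varphi k^{-1}]$.

In the dihedral case, it gives $[a']=[kak^{-1}]$ and $[b']=[kbk^{-1}]$. The map $H$ also sends the fixed set $\operatorname{Fix}(a)\times\{0\}$ of the first generator homeomorphically onto $\operatorname{Fix}(a')\times\{0\}$. By Lemma 8, $a'$ is $K_0$-conjugate to $kak^{-1}$. The same argument applies to $b'$.

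*Sufficiency in parts 2 and 3.* We use diffeomorphisms $(x,t)\mapsto(k(t)x,t)$, where $k:\mathbb R\to K_0$ is smooth.

Suppose $[\varphi']=[\varphi]$. Choose $k$ on $[0,1]$ equal to $1$ near $0$ and to $\varphi'\varphi^{-1}$ near $1$. Extend it by
$$k(t+1)=\varphi'k(t)\varphi^{-1}.$$

Suppose $a'=uau^{-1}$ and $b'=vbv^{-1}$ with $u,v\in K_0$. Choose $k$ on $[0,\frac12]$ equal to $u$ near $0$ and to $v$ near $\frac12$. Extend it by
$$k(-t)=a'k(t)a,\qquad k(1-t)=b'k(t)b.$$

In both cases $k$ is smooth, and the displayed identities say that the diffeomorphism conjugates $\Delta$ to $\Delta'$. ∎

### Proof of Theorem 1(a)

We compare part 1 of Theorem 2 with parts 2 and 3. If $K$ is finite, the conditions coincide and $\nu=1$. So assume that $F$ is rotational.

Consider $M(F;\varphi)$. If $\dim K=1$ and $\varphi$ inverts $K_0$, then $\nu=1$ by (1). Otherwise $\varphi$ is conjugate to $R_\theta$, or, when $F=S^2(n,n)$, possibly to $R_\theta\sigma$. The diffeomorphism type does not depend on $\theta$. The conjugacy class up to inversion determines exactly $\pm\theta$. This gives the first and third rows.

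Consider $M(F;a,b)$. Suppose that one entry, say $a$, centralizes $K_0$. Then for $u,v\in K_0$,
$$(uau^{-1},vbv^{-1})=v(a,b)v^{-1},$$
so $\nu=1$.

Otherwise each entry is $K_0$-conjugate to $m$, or, when $F=S^2(n,n)$, possibly to $h$. This gives the diffeomorphism types $(a_0,b_0)=(m,m)$, $(m,h)$ and $(h,h)$.

Each pair of such a type is conjugate to a pair $(R_\alpha a_0,R_\beta b_0)$. This is clear if $\dim K=1$. In $O(3)$ and $SO(3)$, a non-central involution is a half-turn up to sign, and we rotate the two axes into the equatorial plane. By (1), a further conjugation gives the form $(a_0,R_\theta b_0)$. Conjugation by $m$ changes the sign of $\theta$.

Conversely, the product $R_\theta b_0a_0$ equals $R_\theta$ or $R_\theta\sigma$. Its conjugacy class up to inversion is an invariant of the fibration, and it determines $\pm\theta$.

In all rows, the finite-order condition says that $\theta$ is rational. ∎

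## 4. Zero Euler characteristic

### Proof of Theorem 1(b)

By Lemma 5, $\Gamma$ is a discrete cocompact subgroup of $\{\pm1\}\times\operatorname{Isom}\mathbb R^2$, and the fibres are covered by parallel lines. The image $W$ of $\Gamma$ in $\operatorname{Isom}\mathbb R^2$ is a wallpaper group. The kernel has order 1 or 2, which gives the two stated forms of $\Gamma$.

This kernel is the maximal finite normal subgroup of $\Gamma$. When it is trivial, $\varepsilon$ is the action on the two boundary planes of the universal cover. So $O$ determines the form of $\Gamma$ and the isomorphism class of $(W,\varepsilon)$.

By Bieberbach's theorem, isomorphisms of wallpaper groups are affine. Hence every fibration of $O$ is equivalent to one given by a $W$-invariant rational direction in one fixed presentation of $O$. Every such direction gives a fibration, and the direction is recovered from the translations in the fibre group $C$. Thus $\nu(O)$ is the number of orbits of invariant rational directions under the automorphisms of $W$ that preserve $\varepsilon$.

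A rotation of order at least 3 preserves no direction, so only the nine listed groups occur.

* **$p1$ and $p2$.** Write $W=\mathbb Z^2$ or $\mathbb Z^2\rtimes\{\pm1\}$. All rational directions are invariant, and $GL_2(\mathbb Z)$ acts on $W$ fixing the element $-1$. If $\varepsilon$ is trivial on $\mathbb Z^2$, there is one orbit. Otherwise every primitive vector $v$ extends to a basis $(v,w)$ with $\varepsilon(w)=-\varepsilon(v)$. So $\varepsilon(v)$ is a complete invariant, and there are two orbits.

Each of the other seven groups has exactly two invariant directions. We must decide when they can be exchanged.

* **$pm$, $pg$, $cm$, $pmg$.** In the first three groups, only one direction is fixed by the point group. In $pmg$, only one direction is parallel to mirrors. So the directions are never exchanged.
* **$pmm$.** The four sides of the rectangle represent the four conjugacy classes of reflections. An exchange therefore forces the two unordered pairs of signs to agree. If they agree, take the rectangle to be a square. One of its two diagonal reflections then preserves $\varepsilon$.
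* **$cmm$.** The group is generated by the maps $(-u,v)$, $(u,-v)$ and $(\frac12-u,\frac12-v)$. Reflections with parallel axes are conjugate, so an exchange forces the first two generators to have the same sign. If they do, the swap $u\leftrightarrow v$ preserves $\varepsilon$.
* **$pgg$.** The group is generated by $(u+\frac12,\frac12-v)$ and $(\frac12-u,v+\frac12)$. Their squares generate the translations, so parallel glide reflections have the same sign. An exchange forces the two generators to have the same sign. If they do, the swap $u\leftrightarrow v$ preserves $\varepsilon$. ∎

### Proof of Theorem 1(c)

By Lemma 5, every fibration is equivalent to the fibration of some $\mathbb R^3/\Gamma$ by parallel lines. By Bieberbach's theorem, $O$ determines $\Gamma$ up to affine conjugacy. The fibrations of each space group are listed in [CDHT, Tables 1 and 2b], and there are at most three. ∎

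## 5. Negative Euler characteristic

### Proof of Theorem 1(d)

This is the usual rigidity argument for the Seifert construction; compare [LR].

Suppose first that $O$ is closed. Two fibrations give two identifications of $\tilde O$ with $\mathbb H^2\times\mathbb R$, with actions $(\rho,\tau)$ and $(\rho',\tau')$ of $\Gamma$. A cocompact discrete subgroup of $\operatorname{Isom}\mathbb H^2$ has no non-trivial virtually cyclic normal subgroup. Hence $C=C'$.

Put $\Pi=\Gamma/C$. Choose a torsion-free normal subgroup $\Pi_0$ of finite index that preserves orientation in both actions on $\mathbb H^2$. There is a unique harmonic map $f:\mathbb H^2\to\mathbb H^2$ intertwining the two actions of $\Pi_0$. It is a diffeomorphism, because a harmonic homotopy equivalence of closed hyperbolic surfaces is one [SY]. By uniqueness, $f$ is $\Pi$-equivariant.

After an affine change of coordinate, $\tau=\tau'$ on $C$. Then $\tau(\gamma)^{-1}\tau'(\gamma)$ centralizes $\tau(C)$ for every $\gamma$. If $C=D_\infty$, it follows that $\tau=\tau'$, and $f\times\mathrm{id}$ is equivariant.

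If $C=\mathbb Z$, it follows that $\tau'(\gamma)t=\tau(\gamma)t+c(\gamma)$. Here $c$ is a cocycle on $\Pi$, twisted by the linear part $\epsilon(\gamma)=\pm1$ of $\tau(\gamma)$. Choose a compactly supported smooth function $\beta$ with $\sum_{q\in\Pi}\beta(q^{-1}x)=1$, and put
$$u(x)=\sum_{q\in\Pi}\beta(q^{-1}x)\,c(q).$$
Then $u(\gamma x)=\epsilon(\gamma)u(x)+c(\gamma)$, so the map $(x,t)\mapsto(f(x),t+u(x))$ is equivariant.

In either case we obtain an equivalence whose lift to $\tilde O$ commutes with $\Gamma$.

If $\partial O\ne\emptyset$, turn $\partial O$ into a mirror. By uniqueness of collars, the two fibrations become fibrations of one closed orbifold, with hyperbolic bases. In its universal cover, the preimage of $\partial O$ is the union of the fixed planes of a set of reflections in the deck group. The diffeomorphism constructed above commutes with these reflections, so it preserves their planes. It therefore induces an equivalence of the original fibrations of $O$. ∎

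### Proof of Corollary 3

The first assertion follows from Theorem 1 and the closed orientable case [MMS]. In the table of Theorem 1(a), the non-orientable entries are the last three rows, together with the first two rows for $F=D^2(n;)$ and $F=\mathbb RP^2(n)$. All seven have $\Sigma=S^2$.

By Lemma 5, a non-orientable bad Seifert orbifold has a bad base. It therefore falls under Theorem 1(a), and it lies in none of these seven families. ∎

## 6. Theorem 4: the lower bound

We construct a group with a large centre on which the automorphisms act through a very small group modulo 30.

For $p\in\{2,3,5\}$, let $Q_p=\mathbb Z[\zeta_p]\rtimes\langle\zeta_p\rangle$, where $\zeta_p$ is a primitive $p$-th root of unity. This is a crystallographic group of dimension $p-1$. Its abelianization is $\mathbb F_p^2$, with coordinates $(\xi,\eta)$. Here $\xi$ is the translation part modulo $1-\zeta_p$, and $\eta$ is the exponent of the linear part. Non-trivial torsion elements have order $p$ and satisfy $\eta\ne0$.

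Given a large $n$, choose an integer $s\in[\log_2n+2,\log_2n+11]$ such that $b=(n-1+s)/9$ is an integer. Put
$$Q=(Q_2\times Q_3\times Q_5)^b,\qquad k=2b-s .$$

For each $p$, choose $b$ linear surjections $\pi_i:\mathbb F_p^s\to\mathbb F_p^2$ as follows. The first $ps$ are
$$x\mapsto(x_j,\ x_{j+1}+cx_j),\qquad j\in\mathbb Z/s,\ c\in\mathbb F_p .$$
The others have kernels that differ from each other and from those of the first $ps$. This is possible because $b\ge5s$ and there are at least $p^{2(s-2)}\ge b$ subspaces of codimension 2.

Let $Y_p\subset(\mathbb F_p^2)^b$ be the image of $(\pi_i)_i$. It has dimension $s$, so we obtain a surjection
$$\psi:Q\to Q^{\rm ab}/(Y_2\oplus Y_3\oplus Y_5)\cong(\mathbb Z/30)^k .$$
Define
$$\Gamma_1=\{(u,q)\in\mathbb Z^k\times Q:\ u\equiv\psi(q)\bmod 30\}.$$
This is a crystallographic group of dimension $k+7b=n-1$, with abelian point group.

**The group $\Gamma_1$ is torsion-free.** An element of prime order $p$ would have the form $(0,q)$, with $q\in Q_p^b$ and $\psi(q)=0$. The class of $q$ would be a non-zero element of $Y_p$, each of whose blocks is zero or has $\eta\ne0$.

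However, a non-zero $x\in\mathbb F_p^s$ has some $x_j\neq0$. Taking $c=-x_{j+1}/x_j$ gives a block with $\xi\ne0$ and $\eta=0$. This is a contradiction.

**Its automorphisms act through a small group modulo 30.** The centre of $\Gamma_1$ is $30\mathbb Z^k$, with quotient $Q$. The projection onto $\mathbb Z^k$ is the maximal torsion-free abelian quotient. So every automorphism has the form $(g,\alpha)$, where
$$g\in GL_k(\mathbb Z),\qquad \alpha\in\operatorname{Aut}Q,\qquad g\psi=\psi\alpha .$$
In particular, $\alpha$ preserves each $Y_p$, and its action on $Q^{\rm ab}$ determines $g$ modulo 30.

The $3b$ factors of $Q$ correspond to pairwise non-isomorphic irreducible rational representations of the point group. Since $\alpha$ is affine, it permutes these factors. So it acts on $(\mathbb F_p^2)^b$ by a map $(y_i)\mapsto(\beta_iy_{\kappa(i)})$, where $\kappa$ is a permutation and $\beta_i\in GL_2(\mathbb F_p)$.

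If such a map fixes $Y_p$ pointwise, then $\beta_i\pi_{\kappa(i)}=\pi_i$ for all $i$. Comparing kernels shows that $\kappa$ moves only the first $ps$ indices. Since the $\pi_i$ are onto, $\kappa$ determines all the $\beta_i$. Hence at most $|GL_s(\mathbb F_p)|\,(ps)!$ such maps preserve $Y_p$. Altogether, $g$ takes $\exp(O(s^2))$ values modulo 30.

**Counting directions.** Every primitive vector of $\mathbb Z^k$ spans an invariant rational direction. These vectors have
$$(2^k-1)(3^k-1)(5^k-1)\ge30^k/4$$
distinct reductions modulo 30. Since $k=2n/9-O(\log n)$, the directions fall into at least $\lambda^n\exp(-O(\log^2n))$ orbits.

**Orientability.** Put $\Gamma=\mathbb Z\rtimes\Gamma_1$, where $\Gamma_1$ acts on the new coordinate by the determinant of its linear part. Then $\mathbb R^n/\Gamma$ is a closed orientable flat manifold with abelian holonomy.

The determinant is the product of the $b\ge2$ sign characters of the factors $Q_2$. So the new axis is a whole isotypic component, and its stabilizer has index at most $n$ in $\operatorname{Aut}\Gamma$. This stabilizer acts on $\Gamma/\mathbb Z=\Gamma_1$. Hence the lower bound drops by at most a factor $n$, which the error term absorbs. ∎

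## 7. Theorem 4: the upper bounds

The first lemma bounds abelian quotients of crystallographic groups. Its induction over constituents is in the spirit of [KP]. Write $O_p(H)$ for the largest normal $p$-subgroup of $H$. For arbitrary point groups we use the following result.

> **Aschbacher–Guralnick** [AG, Theorem 3]. Let $V\ne0$ be a finite vector space of characteristic $p$, and let $H\le GL(V)$ satisfy $O_p(H)=1$. Then $|H^{\rm ab}|<|V|$.

**Lemma 9.** *Let $Q$ be a $d$-dimensional crystallographic group whose point group fixes no non-zero vector. Then $|Q^{\rm ab}|\le6^d$. If the point group is abelian, every abelian quotient $A$ of $Q$ with $k$ generators satisfies $|A|\le\lambda^{d+k}$.*

*Proof.* We use induction on $d$; the case $d=0$ is trivial.

Split the rational representation of the point group as $V_1\oplus V'$, with $V_1$ irreducible of dimension $e$. Then $Q\subset Q_1\times Q'$, where $Q_1$ and $Q'$ are the induced crystallographic groups. Their point groups also fix no non-zero vector.

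Let $J=\ker(Q\to Q')$, a normal subgroup of finite index in $Q_1$. The kernel of $Q^{\rm ab}\to Q'^{\rm ab}$ is a quotient of
$$E=J/[J,Q_1].$$
Let $L\subset L_1$ be the translation lattices of $J$ and $Q_1$, and let $H\trianglelefteq P$ be their point groups. Put $L_0=\sum_{g\in P}(1-g)L$. Then
$$|E|\le|L/L_0|\cdot|H^{\rm ab}|. \tag{2}$$

**Arbitrary point groups.** It suffices to show that $|E|\le6^e$.

If a subgroup $S\le P$ fixes no non-zero vector, then $|S|v=\sum_{g\in S}(1-g)v$ for all $v$. So $|S|$ annihilates $L/L_0$. In particular, $L_0$ is a lattice of full rank.

We claim that $|L/L_0|\le2^e$. Use a $P$-invariant inner product, and let $x$ lie in the Voronoi cell of $L_0$. For $v\in L$ and $g\in P$,
$$\langle x,v-gv\rangle\le\tfrac12|v-gv|^2=|v|^2-\langle v,gv\rangle .$$
Averaging over $g$ gives $\langle x,v\rangle\le|v|^2$. So $x/2$ lies in the Voronoi cell of $L$. Comparing volumes proves the claim.

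Next, the kernel of the action of $H$ on the direct sum of the composition factors of $L/pL$ is $O_p(H)$. Indeed, this kernel is a normal $p$-subgroup, and $O_p(H)$ acts trivially on simple modules in characteristic $p$. By [AG],
$$|(H/O_p(H))^{\rm ab}|<p^e. \tag{3}$$
If $O_2(H)$ or $O_3(H)$ is trivial, then (2) gives $|E|\le2^e3^e$.

Otherwise both are non-trivial normal subgroups of $P$, so by irreducibility neither fixes a non-zero vector. Their coprime orders both annihilate $L/L_0$, so $L=L_0$. By (3), the odd part of $|H^{\rm ab}|$ is less than $2^e$ and its 2-part is less than $3^e$. Again $|E|\le6^e$.

**Abelian point groups.** For $p=2,3,5$ put $w_p=p\,\lambda^{-(p-1)/2}$. Then
$$1<w_p<p,\qquad w_2w_3w_5=30\lambda^{-7/2}=\lambda .$$
For a finite abelian group $A$, put $r_p=\dim_{\mathbb F_p}A/pA$ and define
$$\|A\|=|A|\,w_2^{-r_2}w_3^{-r_3}w_5^{-r_5}.$$
This quantity is multiplicative on direct products. For a subgroup $D\le A$, the inequalities $1<w_p<p$ give
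$$\|A/D\|\le\|A\|\le|D|\cdot\|A/D\|. \tag{4}$$
If $A$ has $k$ generators, then $|A|\le\lambda^k\|A\|$. So it suffices to prove by induction that $\|Q^{\rm ab}\|\le\lambda^d$.

Now $P$ is cyclic of some order $r\ge2$. A generator acts as a primitive $r$-th root of unity $\zeta$, and $e=[\mathbb Q(\zeta):\mathbb Q]$. Put
$$\delta=|\det(1-\zeta)|=|L/L_0|.$$
Thus $\delta=p$ if $r$ is a power of a prime $p$, and $\delta=1$ otherwise. We use the elementary estimates
$$r\le2^e\quad(r\ne6),\qquad\qquad r\delta\le2^e\quad(r\ge7).$$
They are checked directly for $r<16$. For $r\ge16$ they follow from $e\ge\sqrt r$ and, for prime powers, from $e\ge r/2$.

*Case $J\ne Q_1$.* If $H\ne P$, then (2) gives $|E|\le|H|\delta\le r$, and $|E|\le3$ when $r=6$.

If $H=P$, then $L\ne L_1$ and
$$(1-\zeta)L_1\subset[J,Q_1]\subset L .$$
This forces $\delta$ to be prime and $[J,Q_1]=L$. Hence $|E|=r$ and $r\ne6$.

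In both situations $|E|\le2^e<\lambda^e$, and (4) completes the inductive step.

*Case $J=Q_1$.* Then $Q=Q_1\times Q'$. We have $Q_1=L_1\rtimes\langle\zeta\rangle$, so $Q_1^{\rm ab}=\mathbb Z/r\times\mathbb Z/\delta$. Consequently:

* for $r=2,3,5$, we have $\|Q_1^{\rm ab}\|=r^2/w_r^2=\lambda^e$;
* for $r=4$, we have $\|Q_1^{\rm ab}\|=2\lambda<\lambda^2$;
* for $r=6$, we have $\|Q_1^{\rm ab}\|=\lambda^{3/2}<\lambda^2$;
* for $r\ge7$, we have $\|Q_1^{\rm ab}\|\le r\delta\le2^e$.

So $\|Q_1^{\rm ab}\|\le\lambda^e$ in every case, and multiplicativity completes the induction. ∎

**Lemma 10.** *Let $Z\subset T$ be lattices of rank $k\ge2$, and let $A=T/Z$ have exponent $M$. The group*
$$\mathcal G=\{g\in SL(T):(g-1)T\subset Z\}$$
*has at most $d(M)\,|A|$ orbits on the primitive vectors of $T$, where $d(M)$ is the number of divisors of $M$.*

*Proof.* Choose coordinates with $T=\mathbb Z^k$ and $Z=\bigoplus n_i\mathbb Z$, where $n_1\mid\dots\mid n_k=M$.

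The group $\mathcal G$ contains the principal congruence subgroup of level $M$. That subgroup is transitive on the primitive vectors in each residue class modulo $M$. Also, $SL_k(\mathbb Z)\to SL_k(\mathbb Z/M)$ is onto. By the Chinese remainder theorem we may therefore work modulo one maximal prime power $p^a$ dividing $M$, replacing each $n_i$ by its $p$-part.

We must show that the vectors $x\in(\mathbb Z/p^a)^k$ having a unit coordinate form at most $(a+1)|A_p|$ orbits. The available moves include
$$x_i\mapsto x_i+c\,n_ix_j\qquad(i\ne j).$$

Fix the residues of the $x_i$ modulo $n_i$, that is, a class in $A_p$. This fixes $x_k$. Put $p^s=\gcd(x_k,p^a)$. We claim that the class contains at most $p^s$ orbits.

If $s=0$, we can use $x_k$ to give every other coordinate a prescribed value in its residue class.

Suppose $s>0$. There is an index $j<k$, depending only on the class, for which we may assume that $x_j$ is a unit. If some fixed residue with $n_j>1$ is a unit, take that $j$. Otherwise any unit coordinate has $n_i=1$. Then $n_1=1$, and at most one move makes $x_1$ a unit, so take $j=1$.

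Using $x_k$, we can change $x_j$ by any multiple of $n_jp^s$, and it remains a unit. This leaves at most $p^s$ possibilities for $x_j$. Using $x_j$, we then give all other coordinates prescribed values. This proves the claim.

For each $s\in\{0,\dots,a\}$, at most $|A_p|/p^s$ classes have that value of $s$. Summing over $s$ gives the bound. ∎

### Proof of the upper bounds

Let $\Gamma$ have dimension $n$, translation lattice $\Lambda$ and point group $P$. Every invariant direction lies in one of the spaces
$$U_\chi=\{v:\ gv=\chi(g)v\text{ for all }g\in P\},\qquad \chi:P\to\{\pm1\}.$$
At most $n$ of these spaces are non-zero. Fix one of them, $U=U_\chi$, of dimension $k$. If $k=1$ it contributes one direction, so assume $k\ge2$.

An element $\gamma\in\Gamma$ acts on the $U$-coordinate of $U\oplus U^\perp$ by $u\mapsto\chi(\gamma)u+t(\gamma)$. Let $\Gamma_0=\ker\chi$. If $\chi\ne1$, choose the origin so that $t$ vanishes on some element outside $\Gamma_0$. Then
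$$T=t(\Gamma_0)=t(\Gamma)$$
is a lattice in $U$ containing $Z=\Lambda\cap U$. Put $A=T/Z$.

For $g\in\mathcal G$ as in Lemma 10, conjugation by $g\oplus\mathrm{id}$ multiplies $\gamma$ by the translation $(g-1)t(\gamma)\in Z$. So $\mathcal G$ normalizes $\Gamma$. The rational directions in $U$ therefore form at most $d(M)|A|$ orbits.

It remains to bound $|A|$. If $\chi=1$, then $A$ is a $k$-generated abelian quotient of $\Gamma/Z$. This group satisfies the hypothesis of Lemma 9 in dimension $n-k$.

If $\chi\ne1$, let $U_1$ be the fixed space of $P$, of dimension $k_1$, and put $Z'=\Lambda\cap(U\oplus U_1)$. For $z\in Z'$ and $g\in P$ with $\chi(g)=-1$, we have
$$2t(z)=z-gz\in Z .$$
Since $Z'/Z\cong\mathbb Z^{k_1}$, the image of $Z'$ in $A$ has order at most $2^{k_1}$. The quotient of $A$ by this image is a $k$-generated quotient of $\Gamma_0/Z'$. The fixed space of the point group of $\Gamma_0$ is exactly $U\oplus U_1$. So $\Gamma_0/Z'$ satisfies the hypothesis of Lemma 9 in dimension $n-k-k_1$.

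In both cases Lemma 9 gives $|A|\le6^n$, and $|A|\le\lambda^n$ when $P$ is abelian. Since $M\le6^n$, the divisor bound gives $d(M)=\exp(o(n))$. Summing over the at most $n$ spaces $U_\chi$ gives
$$N(n)\le6^{n+o(n)},\qquad N_{\rm ab}(n)\le\lambda^{n+o(n)}.$$
Together with Section 6, this proves Theorem 4. ∎
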